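# A Geometric Route to Optimal Multipartite Bell Violations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three or more entangled players can violate a Bell correlation inequality by an unbounded factor. We determine the order of this factor in terms of the local dimensions. For $k$ players of dimension $d$ it is $\Theta_k(d^{(k-2)/2})$. In particular it is $\Theta(\sqrt d)$ for three players, which closes the logarithmic gap left by Briët and Vidick and by Pisier. As $k\to\infty$, the exponential growth rate per player is $(1+O(1/d))\sqrt{\pi d/2}$.

The main tool is an inequality for injective norms. Up to a factor polynomial in the order, the injective norm is multiplicative for the Kronecker product of a Gaussian tensor with any fixed tensor of the same size. We prove this by adapting the volume argument of Bandeira, Gopi, Jiang, Lucca and Rothvoss to singular value decompositions.

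## 1 Introduction

This paper concerns the largest factor by which entanglement can violate a Bell correlation inequality. Such an inequality for $k$ players is a real array $M$ indexed by a product $Q_1\times\dots\times Q_k$ of finite question sets. Its classical and quantum values are
$$\beta(M)=\max_{\varepsilon_i:Q_i\to\{\pm1\}}\Big|\sum_x M(x)\prod_{i=1}^k\varepsilon_i(x_i)\Big|,\qquad \beta^*(M)=\sup\Big\|\sum_x M(x)\,O_{1,x_1}\otimes\dots\otimes O_{k,x_k}\Big\|_{\rm op},$$
where the supremum is over Hermitian contractions $O_{i,x_i}$ on $\mathbb C^{d_i}$. After normalization, these are the classical and entangled biases of an XOR game. The *largest violation* is
$$\mathrm{LV}(d_1,\dots,d_k)=\sup_{M\ne0}\frac{\beta^*(M)}{\beta(M)},$$
with no restriction on the number of questions. It is nondecreasing in each $d_i$. We write $\mathrm{LV}_k(d)$ when all dimensions equal $d$.

For two players, Tsirelson [Tsi87] bounded the violation by Grothendieck's constant $K_G$. Pérez-García, Wolf, Palazuelos, Villanueva and Junge [PWP+08] showed that no such bound exists for three players. They proved that the violation is $O(\sqrt d)$ if one player has dimension $d$, and that this order is attained when the other two dimensions are allowed to be much larger.

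For equal dimensions, Briët and Vidick [BV13] obtained the lower bound $c\sqrt d/\log^{5/2}d$. Pisier [Pis12] improved it, so that
$$\frac{c\sqrt d}{\log^{3/2}d}\le \mathrm{LV}_3(d)\le C\sqrt d. \tag{1}$$
For $k$ players the known upper bound has order $d^{(k-2)/2}$, and the lower bounds lose a power of $\log d$ that grows linearly with $k$. To our knowledge these gaps have remained open. See [PV16] for a survey.

The loss comes from one probabilistic estimate. The classical value of the Briët–Vidick game is controlled by
$$\sup_{X_1,X_2,X_3}|\langle g',(X_1\otimes X_2\otimes X_3)g\rangle|, \tag{2}$$
where $g,g'$ are independent Gaussian vectors and the $d\times d$ matrices $X_i$ have Frobenius norm at most one. The earlier proofs split each $X_i$ into about $\log d$ pieces according to its singular values and use a net for each piece. Matrices of every rank can make (2) of order $d$, so adding up the worst cases costs logarithms.

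### 1.1 Main Results

Our first result determines the order of the largest violation for all local dimensions.

**Theorem 1.1.** *Let $k\ge3$ and $d_1\ge d_2\ge\dots\ge d_k\ge2$. Then*
$$\frac{1}{1200\,k^3}\prod_{i=3}^k e^{-7/d_i}\sqrt{\frac{\pi d_i}{2}}\ \le\ \mathrm{LV}(d_1,\dots,d_k)\ \le\ K_G\prod_{i=3}^k\sqrt{\frac{\pi(d_i+1)}{2}}.$$
*In particular, $\mathrm{LV}_3(d)\asymp\sqrt d$ and $\mathrm{LV}_k(d)\asymp_k d^{(k-2)/2}$.*

**Remark 1.2.** The new part is the lower bound. The order of the upper bound is known [PWP+08, BV13], and its constant comes from the matrix cube inequality [BN02, BN22]. We include a short proof.

For equal dimensions the two bounds differ by a factor $O(k^3e^{8k/d})$. Hence every limit point of $\mathrm{LV}_k(d)^{1/k}$, as $k\to\infty$, equals $(1+O(1/d))\sqrt{\pi d/2}$.

The estimate behind the lower bound is best stated for tensors.

**Definition 1.3.** The *injective norm* of an order $k$ complex tensor $A$ is
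$$\|A\|_{\mathcal I}=\sup_{|x_1|,\dots,|x_k|\le1}|A[x_1,\dots,x_k]|.$$
The *Kronecker product* of $G,A\in(\mathbb C^d)^{\otimes k}$ is the order $k$ tensor $G\boxtimes A\in(\mathbb C^{d\times d})^{\otimes k}$ with entries
$$(G\boxtimes A)_{(\alpha_1,\gamma_1),\dots,(\alpha_k,\gamma_k)}=G_{\alpha_1\dots\alpha_k}A_{\gamma_1\dots\gamma_k}.$$

Thus (2) is the injective norm of a Kronecker product. Testing on rank-one matrices gives $\|G\boxtimes A\|_{\mathcal I}\ge\|G\|_{\mathcal I}\|A\|_{\mathcal I}$, and a Gaussian $G$ has injective norm of order $\sqrt d$. We prove a matching upper bound.

**Theorem 1.4 (Main Theorem).** *Let $k\ge2$, let $A\in(\mathbb C^d)^{\otimes k}$ be deterministic, and let $G\in(\mathbb C^d)^{\otimes k}$ be standard Gaussian. Then*
$$\big(\mathbb E\|G\boxtimes A\|_{\mathcal I}^2\big)^{1/2}\le25\,k^2\sqrt d\,\|A\|_{\mathcal I}.$$

**Remark 1.5.** For $k\ge3$ the tensor $A$ cannot be allowed to depend on $G$. Testing on $X_i=I/\sqrt d$ gives $\|G\boxtimes\bar G\|_{\mathcal I}\ge d^{-k/2}|G|^2$. This is of order $d^{k/2}$, whereas $\sqrt d\,\|\bar G\|_{\mathcal I}$ is of order $d$.

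Theorem 1.4 produces a Bell inequality from any choice of distributions on observables. The quality of a distribution is measured by one parameter.

**Definition 1.6.** For a probability measure $\mu$ on the Hermitian unitary $d\times d$ matrices, let
$$\kappa(\mu)=\max\big\{\mathbb E_{O\sim\mu}|\operatorname{tr}(OX)|:\ X=X^*,\ |X|\le1\big\}.$$

**Theorem 1.7.** *Let $k\ge2$ and $2\le d_i\le d$. Let $\mu_i$ be a probability measure on the Hermitian unitaries of $\mathbb C^{d_i}$. Then*
$$\mathrm{LV}(d_1,\dots,d_k)\ge\frac{1}{200\,k^3d\prod_{i=1}^k\kappa(\mu_i)}.$$
*If the $\mu_i$ are finitely supported, an inequality with question sets $Q_i=\operatorname{supp}\mu_i$ achieves this violation.*

### 1.2 Notation and Terminology

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor. The operator and trace norms are $\|\cdot\|_{\rm op}$ and $\|\cdot\|_1$. The Hermitian inner product is $\langle\cdot,\cdot\rangle$. We also use the bilinear pairing $A\cdot B=\sum_\alpha A_\alpha B_\alpha$, and we set $A[x_1,\dots,x_k]=A\cdot(x_1\otimes\dots\otimes x_k)$.

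A *standard Gaussian* vector or tensor has independent circularly symmetric complex Gaussian entries with $\mathbb E|g_\alpha|^2=1$. Each $|g_\alpha|^2$ is then exponential with mean one.

An operator $T$ on $\mathbb C^{d_1}\otimes\dots\otimes\mathbb C^{d_k}$ is regarded as an order $k$ tensor with one matrix index per player:
$$\|T\|_{\mathcal I}=\sup_{|X_1|,\dots,|X_k|\le1}\big|\operatorname{tr}\big(T(X_1\otimes\dots\otimes X_k)\big)\big|.$$
With this convention, $\|uv^*\|_{\mathcal I}=\|\bar v\boxtimes u\|_{\mathcal I}$. The notation $\asymp_k$ hides constants that depend only on $k$.

### 1.3 Overview of Techniques

Our starting point is the volume argument of Bandeira, Gopi, Jiang, Lucca and Rothvoss [BGJ+24], which has a Euclidean precursor in Latała's work [Lat06]. To control a Gaussian process indexed by a polynomial map, they surround each index point with a ball. All these balls occupy a substantial part of one common set. A *random* point of the ball changes the polynomial far less than a worst-case point does, because only averaged contractions of the tensor appear. Aden-Ali [Ade25] recast the volume comparison as a change of measure, and we use that form.

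Their general bound does not suffice here. For $k=3$ and Gaussian $A$, its last term has order $d^{4/3}$, whereas we need $d$. We therefore perturb the singular values and singular vectors of the $X_i$, instead of their entries.

As in [BV13, Pis12], we group the singular directions into dyadic levels. Level $j$ involves about $2^j$ directions of each matrix, so its logarithmic volume ratio is of order $2^jd$. The volume argument bounds its contribution by $\sqrt{2^jd\,V_j}$, where $V_j$ is the variance *at the given point* after perturbation.

The perturbation is isotropic, so the singular vectors remain orthogonal on average. This lets us bound $2^jV_j$ by products of two sequences that are both summable in $j$. One is controlled by $|X_i|\le1$ and the other by $\|A\|_{\mathcal I}$. Cauchy–Schwarz then sums the levels with no logarithmic loss.

The passage to Bell inequalities follows the construction of [BV13]. To gain the factor $\sqrt{\pi/2}$ per player, we replace Pauli matrices by Haar random observables, whose linear statistics are nearly Gaussian. The same constant arises for the same reason in the little Grothendieck inequality.

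### 1.4 Warm-Up: A Single Gaussian Tensor

Lemma 3.1 below states that, for a polynomial map $F$ and a noise level $\eta$,
$$|G\cdot F(z)|^2\le2\big(|z|^2/\eta^2+\log\Xi\big)\,\mathbb E_h|F(z+\eta h)|^2\quad\text{for all }z.$$
Here $h$ is standard Gaussian, and $\Xi$ is a random variable with $\mathbb E\,\Xi\le2$.

Take $F(z)=z_1\otimes\dots\otimes z_k$ with unit vectors $z_i\in\mathbb C^d$, and let $\eta^2=1/(kd)$. Then $|z|^2/\eta^2=k^2d$ and $\mathbb E_h|F(z+\eta h)|^2=(1+1/k)^k\le e$. For $k\ge 2$, Jensen's inequality gives
$$\mathbb E\|G\|_{\mathcal I}^2\le2e(k^2d+\log2)\le9k^2d. \tag{3}$$
This estimate is well known, and the derivation is that of [Ade25]. Combining it with Theorem 1.4, we get for independent standard Gaussian tensors $G,G'$
$$\big(\mathbb E\|G\boxtimes G'\|_{\mathcal I}^2\big)^{1/2}\le75\,k^3d. \tag{4}$$
This is the bound on (2) without logarithms.

## 2 Applications of Our Results

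### 2.1 Pauli Measurements and Many Qubits

The logarithm in (1) disappears already for the Pauli measurements of [BV13].

**Corollary 2.1.** *If $d$ is a power of two, there is a $k$-player inequality with $d^2$ questions per player whose violation in local dimension $d$ is at least $d^{(k-2)/2}/(200k^3)$.*

For qubits, Mermin's inequality [Mer90] gives violations of order $2^{k/2}$. Żukowski [Żuk93] reached order $(\pi/2)^k$ with GHZ states, and we know of no larger base in the literature. Since $\sqrt{5/2}=1.581\ldots>\pi/2=1.570\ldots$, the next bound shows that this base is not optimal.

**Corollary 2.2.** $\mathrm{LV}_k(2)\ge(5/2)^{k/2}/(400k^3)$.

For fixed $d$, the exponential rate would also follow from a cruder net estimate in place of (4). Theorem 1.4 is what gives the correct power of $d$.

*Proof of Corollary 2.1.* Let $\mu$ be uniform on the $d^2$ tensor products of Pauli matrices. They are orthogonal with squared norm $d$, so $\mathbb E|\operatorname{tr}(OX)|^2=|X|^2/d$. Hence $\kappa(\mu)\le d^{-1/2}$, and Theorem 1.7 applies. ∎

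*Proof of Corollary 2.2.* Let $\sigma$ be the vector of the three Pauli matrices. Take $O=I$ with probability $1/5$. Otherwise take $O=n\cdot\sigma$, with $n$ uniform on the unit sphere of $\mathbb R^3$. For $X=(x_0I+x\cdot\sigma)/\sqrt2$ we have $|X|^2=x_0^2+|x|^2$. Since $\mathbb E|n\cdot x|=|x|/2$,
$$\mathbb E|\operatorname{tr}(OX)|=\frac{\sqrt2}{5}|x_0|+\frac{2\sqrt2}{5}|x|\le\sqrt{\frac25}\,|X|.$$
Apply Theorem 1.7 with $d=2$. ∎

### 2.2 Multilinear Forms on Hilbert–Schmidt Spaces

Pisier [Pis12] compared the operator norm with the injective norm of a product of Hilbert–Schmidt spaces. He determined the largest ratio up to logarithms. We obtain its exact order.

**Corollary 2.3.** *The supremum of $\|T\|_{\rm op}/\|T\|_{\mathcal I}$ over nonzero operators on $(\mathbb C^d)^{\otimes k}$ lies between $d^{k-1}/(75k^3)$ and $d^{k-1}$.*

*Proof.* As an order $k$ tensor, $T$ has $d^{2(k-1)}$ fibers in the first direction, each of norm at most $\|T\|_{\mathcal I}$. Thus $\|T\|_{\rm op}\le|T|\le d^{k-1}\|T\|_{\mathcal I}$. For independent standard Gaussians $u,v$ we have $\mathbb E\|uv^*\|_{\rm op}^2=d^{2k}$. Comparing with (4) gives the lower bound. ∎

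### 2.3 Additivity of the Geometric Measure of Entanglement

The geometric measure of a unit tensor is $E(\psi)=-\log\|\psi\|_{\mathcal I}^2$. It is subadditive under $\boxtimes$. Zhu, Chen and Hayashi [ZCH10] showed that it is far from additive on a random state and its conjugate. For a random state and a fixed one, the defect is bounded independently of the dimension.

**Corollary 2.4.** *Let $\psi$ be uniform on the unit sphere of $(\mathbb C^d)^{\otimes k}$, and let $\varphi$ be any fixed unit tensor in that space. Then*
$$0\le\mathbb E\big[E(\psi)+E(\varphi)-E(\psi\boxtimes\varphi)\big]\le\log(625k^4).$$

*Proof.* Write $\psi=G/|G|$, which is independent of $|G|$. Theorem 1.4 gives
$$\mathbb E\|\psi\boxtimes\varphi\|_{\mathcal I}^2\le625k^4d^{1-k}\|\varphi\|_{\mathcal I}^2.$$
Some fiber of $\psi$ has squared norm at least $d^{1-k}$, so $\|\psi\|_{\mathcal I}^2\ge d^{1-k}$. Jensen's inequality finishes the proof. ∎

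## 3 Preliminaries

### 3.1 The Volume Argument

The next lemma is a self-normalized version of the change of measure in [Ade25]. The term $|z|^2/\eta^2$ plays the role of the logarithmic volume ratio in [BGJ+24]. Their diagonal-free assumption is replaced by the mean value property of holomorphic polynomials.

**Lemma 3.1.** *Let $F:\mathbb C^N\to\mathbb C^m$ be a polynomial in the coordinates of $z$, with no conjugates. Let $\eta>0$, and let $G\in\mathbb C^m$ and $h\in\mathbb C^N$ be independent standard Gaussians. There is a function $\Xi\ge1$ of $G$, with $\mathbb E\,\Xi\le2$, such that almost surely, for all $z\in\mathbb C^N$,*
$$|G\cdot F(z)|^2\le2\big(|z|^2/\eta^2+\log\Xi\big)\,\mathbb E_h|F(z+\eta h)|^2.$$

*Proof.* Put $Y(\theta)=|G\cdot F(\theta)|^2/|F(\theta)|^2$, with $Y(\theta)=0$ if $F(\theta)=0$. For fixed $\theta$, this variable is either zero or exponential with mean one. Therefore $\Xi=\mathbb E_he^{Y(\eta h)/2}$ satisfies $\Xi\ge1$ and $\mathbb E\,\Xi\le2$.

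Let $\rho_z$ be the law of $z+\eta h$. Then
$$\log\frac{d\rho_z}{d\rho_0}(\theta)=\frac{2\operatorname{Re}\langle\theta,z\rangle-|z|^2}{\eta^2},$$
and this has mean $|z|^2/\eta^2$ under $\rho_z$. By Jensen's inequality,
$$\Xi=\mathbb E_{\rho_z}\exp\Big(\frac Y2-\log\frac{d\rho_z}{d\rho_0}\Big)\ge\exp\Big(\frac12\mathbb E_{\rho_z}Y-\frac{|z|^2}{\eta^2}\Big).$$

The law of $h$ is invariant under multiplication by a phase. So every nonconstant monomial in $h$ has mean zero, and $F(z)=\mathbb E_{\rho_z}F$. By Cauchy–Schwarz,
$$|G\cdot F(z)|^2\le\big(\mathbb E_{\rho_z}[\sqrt Y\,|F|]\big)^2\le\mathbb E_{\rho_z}Y\cdot\mathbb E_{\rho_z}|F|^2.$$
Combining the last two displays proves the lemma. ∎

### 3.2 Two Classical Facts

**Fact 3.2 ([Tsi87]).** *For two players of any dimensions, $\beta^*(M)\le K_G\,\beta(M)$.*

**Fact 3.3 (Stein's equation, [CGS11, Lemma 2.4]).** *There is a $C^1$ function $\phi:\mathbb R\to\mathbb R$ with $|\phi'|\le1$ and $\phi'(w)-w\phi(w)=|w|-\sqrt{2/\pi}$.*

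## 4 Proof of Main Results

Sections 4.1 and 4.2 prove Theorem 1.4. Section 4.3 deduces Theorem 1.7. The two halves of Theorem 1.1 follow in Sections 4.4 and 4.5.

### 4.1 Perturbed Singular Value Decompositions

Fix $A$ and set $\eta^2=1/(kd)$. Consider variables $s_{i,a}\in\mathbb C$ and $u_{i,a},v_{i,a}\in\mathbb C^d$, for $i\in[k]$ and $a\in[d]$. For $0\le j\le\log_2d$ define
$$B_j=\{a\in[d]:2^j\le a<2^{j+1}\},\qquad L_j=\{\mathbf a\in[d]^k:\max_ia_i\in B_j\},$$
and
$$F_j=\sum_{\mathbf a\in L_j}\Big(\prod_{i=1}^ks_{i,a_i}\Big)A[v_{1,a_1},\dots,v_{k,a_k}]\;u_{1,a_1}\otimes\dots\otimes u_{k,a_k}.$$
The polynomial $F_j$ involves only the variables with $a<2^{j+1}$. We denote the vector of these variables by $z^{(j)}$.

Now let $X_1,\dots,X_k$ be $d\times d$ matrices with $|X_i|\le1$. Write
$$X_i=\sum_{a=1}^ds_{i,a}u_{i,a}v_{i,a}^{\mathsf T},$$
where $s_{i,1}\ge\dots\ge s_{i,d}\ge0$, and $(u_{i,a})_a$ and $(v_{i,a})_a$ are orthonormal bases. The sets $L_j$ partition $[d]^k$, so
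$$(G\boxtimes A)[X_1,\dots,X_k]=\sum_jG\cdot F_j(z^{(j)}). \tag{5}$$
Since $\sum_as_{i,a}^2\le1$, we also have
$$|z^{(j)}|^2\le k\big(1+2(2^{j+1}-1)\big)\le4k\,2^j. \tag{6}$$

Add independent standard Gaussian noise, multiplied by $\eta$, to all the variables. We mark the perturbed variables with a tilde. Set
$$t_{i,a}=\mathbb E|\tilde s_{i,a}|^2=s_{i,a}^2+\eta^2,\qquad p(\mathbf a)=\mathbb E\big|A[\tilde v_{1,a_1},\dots,\tilde v_{k,a_k}]\big|^2,\qquad V_j=\mathbb E|F_j(\tilde z^{(j)})|^2.$$
The sequence $t_{i,a}$ is nonincreasing in $a$, and $\sum_at_{i,a}\le1+1/k$.

**Lemma 4.1.** *For every $l\in[k]$ and every choice of $(a_i)_{i\ne l}$,*
$$\sum_{a_l=1}^dp(\mathbf a)\le e\|A\|_{\mathcal I}^2.$$

*Proof.* Condition on $\tilde v_{i,a_i}$ for $i\ne l$. As a function of its $l$-th argument, $A$ is then a linear form $y\mapsto b\cdot y$, with $|b|\le\|A\|_{\mathcal I}\prod_{i\ne l}|\tilde v_{i,a_i}|$. The vectors $v_{l,a}$ form an orthonormal basis, so conditionally
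$$\sum_a\mathbb E|b\cdot\tilde v_{l,a}|^2=\sum_a\big(|b\cdot v_{l,a}|^2+\eta^2|b|^2\big)=(1+1/k)|b|^2.$$
The remaining vectors are independent and satisfy $\mathbb E|\tilde v_{i,a_i}|^2=1+1/k$. The sum is therefore at most $(1+1/k)^k\|A\|_{\mathcal I}^2$. ∎

The next lemma is where the logarithm is saved.

**Lemma 4.2.** $\displaystyle\sum_j\sqrt{2^jV_j}\le\sqrt{3e^3}\,k\,\|A\|_{\mathcal I}$.

*Proof.* We have $\mathbb E\langle\tilde u_{i,a},\tilde u_{i,b}\rangle=(1+1/k)\delta_{ab}$. These vectors are independent across $i$, and independent of $\tilde s$ and $\tilde v$. So the cross terms in $V_j$ vanish, and
$$V_j=(1+1/k)^k\sum_{\mathbf a\in L_j}p(\mathbf a)\prod_it_{i,a_i}.$$

Every $\mathbf a\in L_j$ has a coordinate $a_l\in B_j$, and for that coordinate $t_{l,a_l}\le t_{l,2^j}$. Hence
$$V_j\le e\sum_{l=1}^kt_{l,2^j}\,m_{l,j},\qquad\text{where }\ m_{l,j}=\sum_{\mathbf a\in[d]^k:\ a_l\in B_j}p(\mathbf a)\prod_{i\ne l}t_{i,a_i}.$$

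Both factors can be summed over $j$. By Lemma 4.1,
$$\sum_jm_{l,j}\le e\|A\|_{\mathcal I}^2\prod_{i\ne l}\sum_at_{i,a}\le e^2\|A\|_{\mathcal I}^2.$$
By monotonicity of $t_{l,a}$,
$$\sum_j2^jt_{l,2^j}\le2\sum_at_{l,a}\le3.$$
Subadditivity of the square root and Cauchy–Schwarz now give
$$\sum_j\sqrt{2^jV_j}\le\sqrt e\sum_{l=1}^k\sum_j\sqrt{2^jt_{l,2^j}}\,\sqrt{m_{l,j}}\le\sqrt e\cdot k\cdot\sqrt3\cdot e\|A\|_{\mathcal I}.\qquad∎$$

### 4.2 Proof of Theorem 1.4

Apply Lemma 3.1 to each $F_j$, and call the resulting variable $\Xi_j$. The polynomials $F_j$ do not depend on $X_1,\dots,X_k$, so neither do the $\Xi_j$.

Let $\Xi=\sum_j2^{-j-1}\Xi_j$. Then $\mathbb E\,\Xi\le2$, and
$$\log\Xi_j\le(j+1)\log2+\log\Xi\le2^j\big(1+\log(1+\Xi)\big).$$
By (6), almost surely and simultaneously for all $X_1,\dots,X_k$ and all $j$,
$$|G\cdot F_j(z^{(j)})|^2\le2\big(4k^2d+1+\log(1+\Xi)\big)\,2^jV_j.$$
Take square roots, sum over $j$, and use (5) and Lemma 4.2. The result is
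$$\|G\boxtimes A\|_{\mathcal I}^2\le6e^3k^2\big(4k^2d+1+\log(1+\Xi)\big)\|A\|_{\mathcal I}^2.$$
Finally, $1+\mathbb E\log(1+\Xi)\le1+\log3\le k^2d$. The expectation is thus at most $30e^3k^4d\,\|A\|_{\mathcal I}^2$, and $30e^3<25^2$. ∎

### 4.3 From Tensors to Bell Inequalities

Let $d_1,\dots,d_k\le d$ and $D=\prod_id_i$. Let $g$ be standard Gaussian in $\mathbb C^{d_1}\otimes\dots\otimes\mathbb C^{d_k}$, and set $T=gg^*-I$.

**Lemma 4.3.** $\big(\mathbb E\|T\|_{\mathcal I}^2\big)^{1/2}\le150\,k^3d$.

*Proof.* We use standard Gaussian decoupling. Let $g'$ be an independent copy of $g$. The vectors $u=(g+g')/\sqrt2$ and $v=(g-g')/\sqrt2$ are independent standard Gaussians, and
$$T=\mathbb E[gg^*-g'g'^*\mid g]=\mathbb E[uv^*+vu^*\mid g].$$
By Jensen's inequality, $(\mathbb E\|T\|_{\mathcal I}^2)^{1/2}\le2(\mathbb E\|\bar v\boxtimes u\|_{\mathcal I}^2)^{1/2}$.

Extend $u$ and $v$ to standard Gaussian tensors in $(\mathbb C^d)^{\otimes k}$ by adding independent entries. This cannot decrease the injective norm, so (4) applies. ∎

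*Proof of Theorem 1.7.* Moving the mass of $\mu_i$ to a $\delta$-net of the Hermitian unitaries changes $\kappa(\mu_i)$ by at most $\delta$. We may therefore assume that each $\mu_i$ has finite support $Q_i$.

For $O_i\in Q_i$ write $\mathbf O=O_1\otimes\dots\otimes O_k$, and define the real array
$$M_g(O_1,\dots,O_k)=\operatorname{tr}(T\mathbf O)\prod_i\mu_i(O_i).$$

*Classical value.* Given signs $\varepsilon_i:Q_i\to\{\pm1\}$, put $X_i=\mathbb E_{O\sim\mu_i}[\varepsilon_i(O)O]$. This matrix is Hermitian. Pairing it with Hermitian matrices of norm one shows that $|X_i|\le\kappa(\mu_i)$. The value of the strategy is $\operatorname{tr}(T(X_1\otimes\dots\otimes X_k))$, so
$$\beta(M_g)\le\|T\|_{\mathcal I}\prod_i\kappa(\mu_i).$$
Since $\mathbb E|g|^4=D(D+1)$ and $D\ge4$, Cauchy–Schwarz and Lemma 4.3 give
$$\mathbb E\big[|g|^2\beta(M_g)\big]<200\,k^3d\,D\prod_i\kappa(\mu_i). \tag{7}$$

*Quantum value.* Let the players share $g/|g|$, and let each measure $O$ when asked the question $O$. Then
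$$|g|^2\beta^*(M_g)\ge\mathbb E_{\mathbf O}\big[(\langle g,\mathbf Og\rangle-\operatorname{tr}\mathbf O)\,\langle g,\mathbf Og\rangle\big].$$
For fixed $\mathbf O$, the variable $\langle g,\mathbf Og\rangle$ is a signed sum of $D$ independent exponentials of mean one. It has mean $\operatorname{tr}\mathbf O$ and variance $D$. Hence
$$\mathbb E\big[|g|^2\beta^*(M_g)\big]\ge D. \tag{8}$$

By (7) and (8), some $g$ satisfies
$$\beta^*(M_g)>\frac{\beta(M_g)}{200\,k^3d\prod_i\kappa(\mu_i)}.$$
The strict inequality forces $M_g\ne0$. ∎

### 4.4 Proof of the Lower Bound in Theorem 1.1

It remains to find measures with small $\kappa$. We use Stein's method for eigenfunctions of a Laplacian, an idea due to Meckes [Mec09].

**Lemma 4.4.** *Let $d$ be even. Let $\mu$ be the unitarily invariant probability measure on the Hermitian unitaries of trace zero. Then*
$$\kappa(\mu)\le\Big(1+\frac4d\Big)\sqrt{\frac{2}{\pi d}}.$$

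*Proof.* Let $O\sim\mu$. Since $\operatorname{tr}O=0$, it suffices to consider Hermitian $X$ with $\operatorname{tr}X=0$ and $|X|=1$. Put
$$f=\operatorname{tr}(OX),\qquad q=\operatorname{tr}(OXOX).$$
Both are real, and $|q|\le1$.

*Second moments.* By unitary invariance, the map $Y\mapsto\mathbb E[OYO]$ is a linear combination of $Y$ and $\operatorname{tr}(Y)I$. It fixes $I$, and its trace as a linear map is $\mathbb E(\operatorname{tr}O)^2=0$. Therefore
$$\mathbb E[OYO]=\frac{d\operatorname{tr}(Y)I-Y}{d^2-1}. \tag{9}$$

*A Stein identity.* Let $(H_\alpha)$ be an orthonormal basis of the Hermitian matrices, so that $\sum_\alpha H_\alpha YH_\alpha=\operatorname{tr}(Y)I$. Let $\partial_\alpha$ be differentiation along the flow $O\mapsto e^{itH_\alpha}Oe^{-itH_\alpha}$, and let $\Delta=\sum_\alpha\partial_\alpha^2$. These flows preserve $\mu$, so
$$\mathbb E[w_1\Delta w_2]=-\mathbb E\sum_\alpha\partial_\alpha w_1\,\partial_\alpha w_2$$
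for $w_1\in C^1$ and $w_2\in C^2$. From $\partial_\alpha O=i[H_\alpha,O]$ we compute
$$\Delta O=-2d\,O,\qquad\sum_\alpha(\partial_\alpha f)^2=|[O,X]|^2=2-2q.$$
Thus $W=\sqrt d\,f$ satisfies, for every $C^1$ function $\phi$,
$$\mathbb E[W\phi(W)]=\mathbb E[(1-q)\phi'(W)]. \tag{10}$$
Taking $\phi(w)=w$ and using (9) gives $\mathbb Ef^2=d/(d^2-1)$. Taking $\phi$ from Fact 3.3 gives
$$\mathbb E|W|-\sqrt{2/\pi}=\mathbb E[q\,\phi'(W)]\le\mathbb E|q|. \tag{11}$$

*The error term.* Expanding the commutators and using $\operatorname{tr}X=0$, we find
$$\sum_\alpha[H_\alpha,O]\,X\,[H_\alpha,O]=2fO.$$
It follows that $\Delta q=-4dq-4f^2$. Moreover,
$$\sum_\alpha(\partial_\alpha q)^2=4\,|[O,XOX]|^2\le16\operatorname{tr}(OX^2OX^2),$$
and by (9) the right side has mean at most $16d/(d^2-1)$. Integrating $q\Delta q$ by parts,
$$4d\,\mathbb Eq^2=\mathbb E\sum_\alpha(\partial_\alpha q)^2-4\,\mathbb E[qf^2]\le\frac{20d}{d^2-1}.$$
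So $\mathbb E|q|\le\sqrt{5/(d^2-1)}\le3/d\le(4/d)\sqrt{2/\pi}$. Insert this in (11). ∎

Now set $d_i'=2\lfloor d_i/2\rfloor$ for $i\ge2$, and $d_1'=d_2'$. Apply Theorem 1.7 in these dimensions, with $d=d_2'$ and the measures of Lemma 4.4. The first two players contribute
$$\frac{1}{d_2'\,\kappa(\mu_1)\kappa(\mu_2)}\ge\frac{\pi/2}{(1+4/d_2')^2}\ge\frac\pi{18}.$$
For $i\ge3$ we have $d_i'\ge d_i-1$ and $d_i'\ge2d_i/3$. Hence $\sqrt{d_i'/d_i}\ge e^{-1/d_i}$ and $1+4/d_i'\le e^{6/d_i}$, which gives
$$\frac1{\kappa(\mu_i)}\ge e^{-7/d_i}\sqrt{\frac{\pi d_i}2}.$$
Since $\pi/3600>1/1200$ and $\mathrm{LV}$ is monotone in the dimensions, the lower bound follows. ∎

### 4.5 Proof of the Upper Bound in Theorem 1.1

The following is a form of the matrix cube inequality of Ben-Tal and Nemirovski [BN02]. The optimal constant in the complex case was found by Bluhm and Nechita [BN22].

**Lemma 4.5.** *Let $O_x$ be finitely many Hermitian contractions on $\mathbb C^d$, and let $S_x$ be Hermitian matrices. Then*
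$$\Big\|\sum_xO_x\otimes S_x\Big\|_{\rm op}\le\sqrt{\frac{\pi(d+1)}2}\;\Lambda,\qquad\text{where }\ \Lambda=\max_{\varepsilon_x=\pm1}\Big\|\sum_x\varepsilon_xS_x\Big\|_{\rm op}.$$

*Proof.* Let $h\in\mathbb C^d$ be standard Gaussian. We first show that every Hermitian $R$ satisfies
$$\mathbb E|\langle h,Rh\rangle|\ge\sqrt{\frac{2}{\pi(d+1)}}\,\|R\|_1. \tag{12}$$
Let $\lambda_a$ be the eigenvalues of $R$. The characteristic function of $\langle h,Rh\rangle$ has modulus $\prod_a(1+\lambda_a^2t^2)^{-1/2}$. This product is the characteristic function of $\sum_a\lambda_a\gamma_a\gamma_a'$, where $\gamma,\gamma'\in\mathbb R^d$ are independent real standard Gaussians. The formula
$$\mathbb E|Z|=\frac2\pi\int_0^\infty\frac{1-\operatorname{Re}\mathbb Ee^{itZ}}{t^2}\,dt$$
therefore gives
$$\mathbb E|\langle h,Rh\rangle|\ge\mathbb E\Big|\sum_a\lambda_a\gamma_a\gamma_a'\Big|=\sqrt{\frac2\pi}\;\mathbb E\Big(\sum_a\lambda_a^2\gamma_a^2\Big)^{1/2}.$$
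The last expectation is a convex, permutation invariant function of $(|\lambda_a|)$. So it is at least $\|R\|_1\,\mathbb E|\gamma|/d$. The standard bound $\mathbb E|\gamma|\ge d/\sqrt{d+1}$ proves (12).

Now fix a unit vector $\psi$. Define Hermitian matrices $R_x$ by $\operatorname{tr}(YR_x)=\langle\psi,(Y\otimes S_x)\psi\rangle$ for all $Y$. Then
$$\Big|\Big\langle\psi,\sum_x(O_x\otimes S_x)\psi\Big\rangle\Big|\le\sum_x\|R_x\|_1.$$
For each $h$, a suitable choice of signs gives
$$\sum_x|\langle h,R_xh\rangle|=\Big\langle\psi,\Big(hh^*\otimes\sum_x\varepsilon_xS_x\Big)\psi\Big\rangle\le\Lambda\,\langle\psi,(hh^*\otimes I)\psi\rangle.$$
The right side has mean $\Lambda$. Take expectations and apply (12). ∎

Apply Lemma 4.5 to players $k,k-1,\dots,3$ in turn. Each application replaces one player's observables by signs, at a cost of $\sqrt{\pi(d_i+1)/2}$. What remains is a two-player inequality with classical value at most $\beta(M)$. Fact 3.2 completes the proof of Theorem 1.1. ∎

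## 5 Open Problems and Further Related Directions

### 5.1 The Number of Questions

Our results concern the local dimension. For three players with $n$ questions each, the violation is $O(\sqrt n)$ [BV13], while Corollary 2.1 gives order $n^{1/4}$. We do not determine the correct exponent.

### 5.2 The Number of Players

We do not know whether any polynomial loss in $k$ is needed in Theorem 1.1. The exact exponential rate for a fixed $d$ also remains open. For qubits it is at least $\sqrt{5/2}$ by Corollary 2.2, and at most $2$ by the optimal constant in [BN22].

### 5.3 Longer Kronecker Products

Theorem 1.4 requires the dimension of $A$ to be no larger than that of $G$, so it cannot be iterated without loss. It would be interesting to know whether the Kronecker product of $m$ independent Gaussian tensors has injective norm at most $(C_k\sqrt d)^m$ for every $m$.
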